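\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\oc{\mathcal{O}}
\def\vol{\operatorname{vol}}
\def\db{\overline{\partial}}
\def\hs{\hat{\sigma}}

\begin{document}

\title{\textbf{Transcendental Morse Inequality\\ on Threefolds Connected by Subvarieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the transcendental Morse inequality $\vol_X(\{u\})\geq\int_{X(u,\leq 1)}u^3$ for every smooth closed real $(1,1)$-form $u$ on a compact complex threefold $X$ in which any two points lie on a connected proper analytic subset. Here $\vol_X$ is Boucksom's volume. We assume nothing about K\"ahler metrics, meromorphic functions, normal bundles or compactness of cycle spaces. The main step is a Lefschetz type theorem, valid in every dimension: on a compact complex manifold with this connectedness property, the first cohomology group of any holomorphic vector bundle injects into that of a proper analytic subspace. We obtain it by showing that a section which is given formally along all proper analytic subsets defines a holomorphic section. On a threefold it follows that the obstruction to approximating a real class by holomorphic line bundles can be concentrated near an analytic set, where it does not affect Morse integrals. As an application we construct closed positive currents with prescribed logarithmic poles.

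\medskip
\noindent\textbf{Keywords.} Transcendental Morse inequality, non-K\"ahler threefold, volume, positive current, formal section, Gauduchon metric
\end{abstract}

\section{Introduction}

In \cite{Dem85} Demailly bounded the volume of a holomorphic line bundle from below by an integral of its curvature. The integral makes sense for any smooth real $(1,1)$-form $u$ on a compact complex manifold $X$ of dimension $n$. Let $X(u,q)$ be the open set where $u$ is non-degenerate with exactly $q$ negative eigenvalues, and put $X(u,\leq1)=X(u,0)\cup X(u,1)$. The volume also has a meaning for any Bott--Chern class $\alpha\in H^{1,1}_{BC}(X,\mathbb{R})$. Following Boucksom \cite{Bou02}, one sets
$$
\vol_X(\alpha):=\sup_T\int_XT_{\rm ac}^n,
$$
where $T$ runs over the closed positive currents in $\alpha$ and $T_{\rm ac}$ is the absolutely continuous part of $T$. If there is no such current, the volume is $0$. This leads to the following problem.

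\begin{conj}[{\cite[Conjecture 10.1(i)]{BDPP13}}]
\label{conjecture}
Let $u$ be a smooth closed real $(1,1)$-form on a compact complex manifold $X$ of dimension $n$, with $\int_{X(u,\leq1)}u^n>0$. Then
\begin{equation}
\label{morse}
\vol_X(\{u\})\geq\int_{X(u,\leq1)}u^n,
\end{equation}
and $\{u\}$ contains a K\"ahler current.
\end{conj}

A great deal is now known on K\"ahler manifolds. The weak form of the conjecture concerns differences of nef classes. Deng \cite{Den15} proved it for K\"ahler surfaces, and he constructed Okounkov bodies for transcendental classes, whose volume was later computed in all dimensions in \cite{DRWXZ}. The weak form was proved by Witt Nystr\"om \cite{WN19} for projective manifolds and by Tosatti \cite{Tos26} for all compact K\"ahler manifolds. Liu, Ma, Marinescu and Qin \cite{LMMQ26} then proved Conjecture \ref{conjecture} itself for projective manifolds, for K\"ahler threefolds and, under a non-vanishing hypothesis, for all manifolds bimeromorphic to K\"ahler ones.

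Demailly's inequality for line bundles, however, needs no K\"ahler metric, and this is what allows it to detect positivity on a manifold about which little is known in advance. For real classes the difficulty lies in $H^2(X,\oc_X)$: the integral classes close to a multiple of $\{u\}$ need not be of type $(1,1)$. In \cite{LMMQ26} this obstruction is moved into a neighborhood of a divisor by means of hard Lefschetz theorems, which are not available on a non-K\"ahler manifold. We show that in dimension three an elementary geometric condition can take their place.

\begin{defin}
A compact connected complex manifold $X$ is \emph{analytically connected} if any two points of $X$ lie in a connected closed analytic subset different from $X$.
\end{defin}

Thus a threefold is analytically connected when any two points can be joined by a chain of compact curves and surfaces. These may be singular, of any genus, and with arbitrary normal bundles. Section \ref{examples} gives examples, including some with no non-constant meromorphic function. Our main result is the following.

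\begin{thm}
\label{main}
Let $X$ be an analytically connected compact complex threefold, and let $u$ be a smooth representative of a class $\alpha\in H^{1,1}_{BC}(X,\mathbb{R})$. Put $m=\int_{X(u,\leq1)}u^3$.
\begin{enumerate}[\upshape (i)]
\item Every smooth representative $v$ of $\alpha$ satisfies $\int_{X(v,0)}v^3\geq m$.
\item If $m>0$, then for every smooth volume form $\mu>0$ of total mass $m$ there is a closed positive current $T\in\alpha$ with $T_{\rm ac}^3\geq\mu$ almost everywhere.
\end{enumerate}
In particular $\alpha$ is pseudo-effective when $m>0$, and the Morse inequality \eqref{morse} holds on $X$.
\end{thm}

The freedom in the choice of $\mu$ gives a substitute for the existence of sections with high vanishing order.

\begin{cor}
\label{poles}
In the situation of Theorem \ref{main}, let $x_1,\ldots,x_r$ be distinct points and let $\tau_1,\ldots,\tau_r>0$ satisfy $\sum\tau_j^3<m$. Then there is a closed positive current $u+dd^c\varphi$ such that $\varphi\leq\tau_j\log|z-x_j|^2+O(1)$ near each $x_j$.
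\end{cor}

Theorem \ref{main} rests on a statement about coherent cohomology which holds in every dimension.

\begin{thm}
\label{lefschetz}
Let $X$ be an analytically connected compact complex manifold of dimension $n\geq2$.
\begin{enumerate}[\upshape (i)]
\item For every holomorphic vector bundle $F$ on $X$ there is a closed complex subspace $Z\neq X$, possibly non-reduced, such that $H^1(X,F)\to H^1(Z,F|_Z)$ is injective.
\item There is an analytic subset $Z\neq X$ such that, for every neighborhood $V$ of $Z$, every class in $H^{n-1}(X,\oc_X)$ is represented by a smooth $\db$-closed form with compact support in $V$.
\end{enumerate}
\end{thm}

Some hypothesis is needed here. On a very general complex torus all proper analytic subsets are finite, and (i) fails for $F=\oc_X$. On a projective manifold, (i) follows from the vanishing of $H^1(X,F\otimes A^{-k})$ for $A$ ample and $k$ large. In our setting there may be no divisors at all, and the components of the cycle space may be non-compact, so that Campana's theory of chain connectedness \cite{Cam81} does not apply. Our method is to split an extension formally along \emph{all} proper analytic subsets at once, and then to prove that this formal splitting is holomorphic. The use of moving subvarieties to prove convergence goes back to work on the formal principle, see \cite{Hir81}, and Lemma \ref{propagation} is of the same kind as a step in Gabrielov's work \cite{Gab73}.

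The passage from Theorem \ref{lefschetz} to Theorem \ref{main} follows the K\"ahler case. The idea of comparing two spectral counts through a non-negative weight which vanishes on the support of the $(0,2)$-curvature is that of \cite[Theorem 2.2]{LMMQ26}. The construction of $T$ combines the trace equation of \cite[Proposition 5.3]{LMMQ26} with the Hahn--Banach argument of Lamari \cite{Lam99} and Tosatti \cite{Tos26}. We give complete proofs of both steps for Hermitian manifolds.

We do not prove Conjecture \ref{conjecture} in full. Besides the restriction on $X$, we obtain the inequality \eqref{morse} but not the existence of a K\"ahler current. For the threefolds considered here, Theorem \ref{main} reduces that assertion to Boucksom's conjecture \cite{Bou02} that a class of positive volume on a compact complex manifold is big. The latter is known when Monge--Amp\`ere masses are bounded \cite{BGL25}, a condition which can fail \cite{XZ26}.

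\section{Technical preliminaries}

All complex manifolds are second countable, and $X$ is compact and connected, of dimension $n\geq2$. We write $dd^c=\frac{i}{2\pi}\partial\db$ and
$$
M^q(u):=\int_{X(u,q)}(-1)^qu^n,\qquad\text{so that}\quad \int_{X(u,\leq1)}u^n=M^0(u)-M^1(u).
$$
These numbers are continuous in $u$ for the uniform topology, and they do not change when $u$ is pulled back by a modification.

\subsection{Analytically connected manifolds}
\label{examples}

Modifications of a manifold have connected fibers, so analytic connectedness is a bimeromorphic invariant.

\begin{example}
The manifold $X$ is analytically connected in each of the following cases.
\begin{enumerate}[\upshape (i)]
\item The algebraic dimension of $X$ is at least $2$. After a modification, $X$ maps with connected fibers onto a normal projective variety of dimension at least $2$, and we may use inverse images of ample divisors.
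\item $X$ maps with connected fibers onto a curve, and some irreducible analytic subset $Y\neq X$ maps onto that curve. We may use the union of $Y$ and two fibers.
\item Every point $x$ lies on a smooth rational curve $C$ with ample normal bundle. The deformations of $C$ which fix a point $y\neq x$ of $C$ cover a neighborhood of $x$. Hence the equivalence classes for chains of curves are open, and there is only one class. This applies to the twistor spaces of \cite{AHS78}, which may have algebraic dimension zero.
\end{enumerate}
\end{example}

We need to list the subvarieties of $X$ in countably many smooth families.

\begin{lem}
\label{countable}
There are countably many proper holomorphic submersions $p_\nu:\mathcal{Y}_\nu\to S_\nu$, with connected fibers of dimension less than $n$, and holomorphic maps $e_\nu:\mathcal{Y}_\nu\to X$, such that every irreducible analytic subset $Y\neq X$ is the image of a fiber of some $p_\nu$.
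\end{lem}

\begin{proof}
The Douady space of $X$ has countably many irreducible components \cite{Fuj79}. Let $B$ be an irreducible analytic subset of it which parametrizes subspaces different from $X$, and resolve the singularities of the reduced universal family over $B$. By generic smoothness, the resolution is a proper submersion over a smooth dense Zariski open subset $B^\circ$ of $B$. Its fiber over $b\in B^\circ$ has dimension less than $n$ and maps onto the support of the corresponding subspace. If this support is irreducible, it is the image of one connected component of the fiber. Cover $B^\circ$ by countably many balls, and split the family over each ball into its connected components. The countably many irreducible components of $B\setminus B^\circ$ are treated in the same way, by induction on $\dim B$.
\end{proof}

\subsection{Gauduchon metrics}
\label{gauduchon}

A Hermitian metric $g$ is \emph{Gauduchon} if $dd^cg^{n-1}=0$. Such metrics exist on $X$, and for each of them the image of $\varphi\mapsto dd^c\varphi\wedge g^{n-1}$ consists of the smooth $(n,n)$-forms with integral zero \cite{Gau77}. Every positive definite $(n-1,n-1)$-form is equal to $g^{n-1}$ for a unique Hermitian metric $g$. A real $(1,1)$-current is $dd^c$-exact if and only if it vanishes on all smooth $dd^c$-closed $(n-1,n-1)$-forms; see \cite{Lam99}.

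\subsection{Small eigenvalues}

Fix a Hermitian metric on $X$ and a smooth closed real $(1,1)$-form $u$. For $k$ in an infinite set of positive integers, let $L_k$ be a smooth Hermitian line bundle with a unitary connection whose first Chern form is $ku+\gamma_k$, where $\gamma_k\to0$ in $\mathcal{C}^\infty$. The $(0,1)$-part $\db_k$ of the connection satisfies
\begin{equation}
\label{square}
\db_k^2s=-2\pi i\,\gamma_k^{0,2}\,s.
\end{equation}
Given a smooth real function $\psi$, multiply the metric of $L_k$ by $e^{-k\psi}$ and denote the resulting $L^2$ norm by $\|\cdot\|_\psi$. Let $N_k^q(\psi,\lambda)$ be the number of eigenvalues at most $\lambda k$ of the elliptic quadratic form
$$
Q(a)=\|\db_ka\|_\psi^2+\|\db_k^*a\|_\psi^2
$$
on $L_k$-valued $(0,q)$-forms. The adjoint is taken with respect to $\|\cdot\|_\psi$. The following is Demailly's spectral theorem; compare \cite{Dem10}.

\begin{lem}
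\label{spectrum}
We have
$$
\lim_{\lambda\to0^+}\ \limsup_{k\to\infty}\Big|\frac{n!}{k^n}N_k^q(\psi,\lambda)-M^q(u+dd^c\psi)\Big|=0.
$$
\end{lem}

\begin{proof}
For the powers of a holomorphic Hermitian line bundle, the same formula holds for the Dirichlet problem on any relatively compact smooth domain $\Omega$ of a Hermitian manifold, with the Morse integral taken over $\Omega$; see \cite{Dem85} and \cite[Section 3.2]{MM07}. We reduce the lemma to this case.

On a coordinate ball write $u=dd^cp$. There $L_k$ is isometric to the trivial bundle with metric $e^{-kp}$, in such a way that $\db_k=\db+b_k$ with $b_k$ a bounded sequence of $(0,1)$-forms. Let $Q'$ be the form defined by $\db$ and the weight $e^{-k(p+\psi)}$. For $a$ supported in the ball, each of $Q(a)$ and $Q'(a)$ is at most twice the other plus $C\|a\|_\psi^2$, with $C$ independent of $k$.

Disjoint small domains which fill $X$ up to a set of small measure now give the lower bound, by the min-max principle. For the upper bound, cover $X$ by finitely many small domains $\Omega_j$ with $\sum\operatorname{Vol}(\Omega_j)$ close to $\operatorname{Vol}(X)$, and choose $\chi_j\in\mathcal{C}^\infty_c(\Omega_j)$ with $\sum\chi_j^2=1$. The map $a\mapsto(\chi_ja)_j$ is isometric, and $\sum Q'(\chi_ja)\leq4Q(a)+C'\|a\|_\psi^2$. For large $k$, therefore, $N_k^q(\psi,\lambda)$ is at most the total number of Dirichlet eigenvalues of $Q'$ on the $\Omega_j$ which do not exceed $5\lambda k$.
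\end{proof}

\section{Formal sections along analytic subsets}

In this section we prove Theorem \ref{lefschetz}. Let $\mathcal{Z}$ be the set of all closed complex subspaces $Z\neq X$, not necessarily reduced. It is directed by inclusion. Let $E$ be a holomorphic vector bundle on $X$, and fix an element
$$
\hs\in\varprojlim_{Z\in\mathcal{Z}}H^0(Z,E|_Z).
$$
The infinitesimal neighborhoods of a point $x$ belong to $\mathcal{Z}$, so $\hs$ determines a formal germ $\hs_x$ of a section of $E$ at every $x\in X$. A priori, $\hs_x$ need not depend even measurably on $x$.

\begin{proposition}
\label{holomorphic}
If $X$ is analytically connected, there is a section $\sigma\in H^0(X,E)$ whose Taylor series at $x$ is $\hs_x$ for all $x$ in a dense open subset of $X$.
\end{proposition}

We first construct $\sigma$ on a large open set, using families of subvarieties. We then extend it across the remaining points, using single subvarieties.

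\subsection{Spreading out along families}

Let $j^k\hs$ be the set-theoretic section of the jet bundle $J^kE$ whose value at $x$ is the $k$-jet of $\hs_x$. In local coordinates and a local frame, its components are the functions $\sigma_a(x):=(\partial^a\hs_x)(x)$, where $a\in\mathbb{N}^n$ and $|a|\leq k$. We denote the $i$-th unit multi-index by $1_i$.

\begin{defin}
A holomorphic map $h:S\to X$ from a complex manifold is \emph{admissible} if all the sections $j^k\hs\circ h$ of $h^*J^kE$ are holomorphic and, at every point of $S$,
\begin{equation}
\label{contact}
d(\sigma_a\circ h)=\sum_{i=1}^n(\sigma_{a+1_i}\circ h)\,dh_i\qquad\text{for all }a\in\mathbb{N}^n.
\end{equation}
\end{defin}

At a point $s$, condition \eqref{contact} says that each $j^k\hs\circ h$ agrees to first order with the pull-back by $h$ of the $k$-jet of the single formal section $\hs_{h(s)}$. It is therefore independent of the coordinates and of the frame. If $h$ is admissible, so is $h\circ h'$ for every holomorphic map $h':S'\to S$.

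A map $h$ whose image lies in an analytic subset $Y\neq X$ is admissible. Indeed, a local holomorphic section of $E$ which represents $\hs$ modulo $\mathcal{I}_Y^{k+2}$ has the same $(k+1)$-jet as $\hs$ at all points of $Y$ in its domain.

\begin{lem}
\label{spreading}
Let $p:\mathcal{Y}\to S$ be a proper holomorphic submersion with connected fibers of dimension less than $n$, let $\tau$ be a holomorphic section of $p$, and let $e:\mathcal{Y}\to X$ be holomorphic. If $e\circ\tau$ is admissible, then $e$ is admissible.
\end{lem}

\begin{proof}
The image of each fiber $Y_s$ is a proper analytic subset of $X$, so $e|_{Y_s}$ is admissible. Fix $k$ and put $\zeta=j^k\hs\circ e$. This section of $e^*J^kE$ is holomorphic on each fiber. Fix $s_0\in S$, and choose coordinates $(s,t)$ near $\tau(s_0)$ with $p(s,t)=s$ and $\tau(s)=(s,0)$. By \eqref{contact} along the fibers, each derivative $\partial_t^b\zeta(s,0)$ is a finite linear combination of the functions $\sigma_a\circ e\circ\tau$, with holomorphic coefficients. Hence
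\begin{equation}
\label{coefficients}
s\longmapsto\partial_t^b\zeta(s,0)\quad\text{is holomorphic for every }b.
\end{equation}

We claim that $\sup_{Y_s}|\zeta|$ is bounded for $s$ near $s_0$. Otherwise there are $s_j\to s_0$ with $A_j:=\sup_{Y_{s_j}}|\zeta|\to\infty$. By Montel's theorem, a subsequence of the sections $A_j^{-1}\zeta|_{Y_{s_j}}$ converges to a holomorphic section on $Y_{s_0}$ with supremum $1$. By \eqref{coefficients}, its Taylor series at $\tau(s_0)$ is zero. This is impossible, since $Y_{s_0}$ is connected.

By the claim and Cauchy's estimates, the Taylor series of $\zeta$ in $t$ converges uniformly near $\tau(s_0)$, so $\zeta$ is holomorphic there. The set of points of $Y_{s_0}$ near which $\zeta$ is holomorphic in $\mathcal{Y}$ is thus open and non-empty. It is also closed. Indeed, in a product chart we may expand $\zeta$ in the fiber variables around any such point. The coefficients are holomorphic for $s$ near $s_0$, and by the claim the series converges uniformly on a polydisc in the fiber variables whose size depends only on the distance to the boundary of the chart. Hence $\zeta$ is holomorphic near all of $Y_{s_0}$, and so on $\mathcal{Y}$.

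It remains to check \eqref{contact} in the directions of the base. In a product chart $(s,t)$, fix a coordinate $s_l$ and put
$$
\vartheta_a=\frac{\partial(\sigma_a\circ e)}{\partial s_l}-\sum_i(\sigma_{a+1_i}\circ e)\frac{\partial e_i}{\partial s_l}.
$$
Differentiating and using \eqref{contact} along the fibers, we find
$$
\frac{\partial\vartheta_a}{\partial t_j}=\sum_i\vartheta_{a+1_i}\frac{\partial e_i}{\partial t_j}.
$$
If all the $\vartheta_a$ vanish at a point, then so do all their derivatives in $t$. The set of points of a fiber at which $e$ satisfies \eqref{contact} is therefore open in that fiber. It is closed, and it contains the point on the section $\tau$, because $e\circ\tau$ is admissible. So it is the whole fiber.
\end{proof}

\begin{lem}
\label{generic}
Suppose that $X$ is analytically connected. There are an open set $U\subset X$ and a section $\sigma\in H^0(U,E)$ such that $\sigma$ has Taylor series $\hs_x$ at each $x\in U$, and $X\setminus U$ is contained in a countable union of locally closed complex submanifolds of dimension less than $n$.
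\end{lem}

\begin{proof}
Fix $q\in X$. We construct, by induction on $r$, a countable set $\mathcal{H}_r$ of admissible maps whose images contain every point joined to $q$ by a chain of at most $r$ irreducible analytic subsets different from $X$. Let $\mathcal{H}_0$ consist of the inclusion of $q$.

Let $h:S\to X$ belong to $\mathcal{H}_r$, and let $(p_\nu,e_\nu)$ be one of the families of Lemma \ref{countable}. The analytic set
$$
\{(s,y)\in S\times\mathcal{Y}_\nu\mid h(s)=e_\nu(y)\}
$$
is a countable union of complex manifolds $P$. Pull back $\mathcal{Y}_\nu$ to $P$ by the map $(s,y)\mapsto p_\nu(y)$. The new family has the tautological section $(s,y)\mapsto y$, and along this section the evaluation map equals the admissible map $(s,y)\mapsto h(s)$. By Lemma \ref{spreading}, the evaluation map of the new family is admissible. Let $\mathcal{H}_{r+1}$ consist of $\mathcal{H}_r$ and all the maps obtained in this way. Their images contain every irreducible analytic subset $Y\neq X$ which meets the image of a map in $\mathcal{H}_r$. This completes the induction.

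By hypothesis, the images of the maps in $\mathcal{H}=\bigcup_r\mathcal{H}_r$ cover $X$. Let $U$ be the set of points $h(s)$ such that $h\in\mathcal{H}$ is a submersion at $s$. It is open. Composing with local sections of these submersions, we see that the inclusion $U\to X$ is admissible. Thus $\sigma:=j^0\hs$ is holomorphic on $U$, and $\partial^a\sigma=\sigma_a$ by \eqref{contact}. Finally, the set where a map $h\in\mathcal{H}$ is not a submersion is a countable union of manifolds on each of which $h$ has constant rank less than $n$. This gives the assertion on $X\setminus U$.
\end{proof}

\subsection{Propagation of convergence}

The subvarieties through a point of $X\setminus U$ may be rigid. We deal with them by the next lemma, in which the normal bundle is arbitrary.

\begin{lem}
\label{propagation}
Let $D$ be a compact connected smooth hypersurface in a complex manifold, let $E'$ be a holomorphic vector bundle near $D$, and let $\hat s\in\varprojlim_mH^0(D,E'/\mathcal{I}_D^mE')$. If the Taylor series of $\hat s$ at one point of $D$ converges, then $\hat s$ is induced by a holomorphic section of $E'$ on a neighborhood of $D$.
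\end{lem}

\begin{proof}
Choose charts $(z,w)\in3\Delta_i\times\{|w|<2\}$, for $1\leq i\leq N$, in which $E'$ is trivial and $D=\{w=0\}$. Here the $\Delta_i$ are open polydiscs which cover $D$. In the $i$-th chart write $\hat s=\sum_la_{i,l}(z)w^l$, with $a_{i,l}$ holomorphic on $3\Delta_i$. Fix $m\geq1$ and put
$$
P_i=\sum_{l\leq m}a_{i,l}(z)w^l,\qquad |P_i|(z)=\sup_{|w|\leq1}|P_i(z,w)|,
$$
$$
A_i=\sup_{\Delta_i}|P_i|,\qquad A=\max(1,A_1,\ldots,A_N).
$$
Below, $B\geq1$ and $\theta\in(0,1)$ denote constants independent of $m$.

Let $z$ lie in a compact subset $K$ of $3\Delta_i\cap\Delta_j$. For some $r>0$ depending only on $K$, the disc $\{z\}\times\{|w|\leq r\}$ of the $i$-th chart lies in the part $\Delta_j\times\{|w|\leq1\}$ of the $j$-th chart. The sections $P_i$ and $P_j$ agree modulo $\mathcal{I}_D^{m+1}$. Hence $P_i(z,\cdot)$ is the Taylor polynomial of degree $m$ of the restriction of $P_j$ to this disc, written in the $i$-th frame. Cauchy's estimates give
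\begin{equation}
\label{transition}
|P_i|\leq B^mA_j\quad\text{on }K.
\end{equation}
Since the $\Delta_j$ cover $D$, it follows that $|P_i|\leq B^mA$ on $2\Delta_i$.

The function $\log|P_i|$ is plurisubharmonic or identically $-\infty$. If $\Delta_i$ meets $\Delta_j$, we use \eqref{transition} on a small closed ball in the intersection, and the two constants theorem on $2\Delta_i$ yields
$$
A_i/A\leq B^m(A_j/A)^\theta.
$$
By the convergence hypothesis, $|P_{i_0}|\leq B^m$ on a small ball in some $\Delta_{i_0}$. In the same way we get $A_{i_0}/A\leq B^mA^{-\theta}$. As $D$ is connected, we conclude that
$$
A_i/A\leq B^{Nm}A^{-\theta^N}\qquad\text{for all }i.
$$
Either $A=1$ or the left-hand side equals $1$ for some $i$. In both cases $A\leq B^{Nm/\theta^N}$. Since $|a_{i,m}|\leq A$ on $\Delta_i$, the series $\sum_la_{i,l}w^l$ converge for $z\in\Delta_i$ and small $|w|$. Their sums glue near $D$.
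\end{proof}

\begin{proof}[Proof of Proposition \ref{holomorphic}]
Take $U$ and $\sigma$ from Lemma \ref{generic}. The closed set $X\setminus U$ has zero $(2n-1)$-dimensional Hausdorff measure. Hence $U$ is dense, and $V\cap U$ is connected for every connected open set $V$. It suffices to extend $\sigma$ to a neighborhood of an arbitrary point $x\in X$.

Choose a connected analytic subset $Z\neq X$ containing $x$ and a point $x_0\in U$. Let $\pi:X'\to X$ be a modification such that $D=\pi^{-1}(Z)$ is a simple normal crossing divisor. It is connected. The element $\hs$ induces a formal section of $\pi^*E$ along each component of $D$, whose Taylor series at a point $y$ is $\hs_{\pi(y)}\circ\pi$. This series converges when $\pi(y)=x_0$. Applying Lemma \ref{propagation} to one component after another, we obtain a holomorphic section near each component. These sections have the same germs at the intersection points, so they define a section of $\pi^*E$ near $D$.

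Since $\pi_*\oc_{X'}=\oc_X$, this section comes from a section $\sigma'$ of $E$ on a connected neighborhood $V$ of $Z$. We have $\pi^*\sigma'=\pi^*\sigma$ near $\pi^{-1}(x_0)$. Therefore $\sigma'=\sigma$ on the connected set $V\cap U$.
\end{proof}

\subsection{Cohomology classes supported near an analytic subset}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
(i) The space $H^1(X,F)$ is finite dimensional and $\mathcal{Z}$ is directed. So it is enough to show that a class $\xi$ which restricts to zero on every $Z\in\mathcal{Z}$ is zero. Let
$$
0\longrightarrow F\longrightarrow E\longrightarrow\oc_X\longrightarrow0
$$
be the extension with class $\xi$. It is locally split, so it stays exact on each $Z$, and we have exact sequences of finite dimensional spaces
$$
H^0(Z,E|_Z)\longrightarrow H^0(Z,\oc_Z)\longrightarrow H^1(Z,F|_Z)
$$
in which $1$ is sent to $\xi|_Z=0$. Inverse limits of finite dimensional vector spaces over a directed set are exact, because $\varprojlim W_Z=(\varinjlim W_Z^*)^*$. Thus $1$ lifts to an element $\hs\in\varprojlim H^0(Z,E|_Z)$. The section $\sigma$ given by Proposition \ref{holomorphic} maps to $1$ on a dense open set, hence everywhere. The extension splits, and $\xi=0$.

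(ii) Let $Z$ be given by (i) for $F=K_X$, and let $V$ be an open neighborhood of its support. By Serre duality, a class $c\in H^{n-1}(X,\oc_X)$ is a linear form on $H^1(X,K_X)$. By (i), it is induced by a linear form $\ell$ on $H^1(Z,K_X|_Z)$. Consider the composite
$$
\{\text{smooth $\db$-closed $(n,1)$-forms on }V\}\longrightarrow H^1(V,K_X)\longrightarrow H^1(Z,K_X|_Z)\stackrel{\ell}{\longrightarrow}\mathbb{C}.
$$
It is continuous, since the first two maps are continuous for the canonical topologies and $H^1(Z,K_X|_Z)$ is finite dimensional and Hausdorff. By the Hahn--Banach theorem it extends to a $(0,n-1)$-current with compact support in $V$. This current vanishes on $\db$-exact forms, so it is $\db$-closed, and by construction it represents $c$. Currents and smooth forms with compact support both compute $H_c^{n-1}(V,\oc_X)$. We may therefore replace the current by a smooth form with compact support in $V$.
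\end{proof}

\section{Transcendental Morse inequality}

The two propositions of this section hold in any dimension. We use $n=3$ only to identify the group $H^{n-1}(X,\oc_X)$ of Theorem \ref{lefschetz} with the obstruction group $H^2(X,\oc_X)$.

\subsection{Comparison of Morse integrals}

\begin{lem}
\label{weight}
Let $D$ be an effective divisor on $X$, and let $u$ and $v=u+dd^c\varphi$ be smooth closed real $(1,1)$-forms. For every $\epsilon>0$ there is a smooth function $\psi\geq0$, vanishing near the support of $D$, such that
$$
M^0(u+dd^c\psi)\leq M^0(v)+\epsilon.
$$
\end{lem}

\begin{proof}
Let $s_D$ be the canonical section of $\oc_X(D)$, and choose a smooth metric on this bundle, with Chern form $\Theta$. Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. For $0<\delta\leq1$ and $R>0$, put
$$
w=\varphi+\delta\log|s_D|^2+R,\qquad\psi=\chi(w).
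$$
Then $\psi$ is smooth, non-negative, and zero near $D$. Outside $D$,
$$
u+dd^c\psi=\big(u+\chi'(w)(dd^c\varphi-\delta\Theta)\big)+\chi''(w)\,dw\wedge d^cw.
$$
This equals $v-\delta\Theta$ on $\{w\geq1\}$. The first term is bounded independently of $\delta$ and $R$, and the second is semipositive of rank at most one. So for a fixed Gauduchon metric $\omega$ we get
$$
M^0(u+dd^c\psi)\leq M^0(v-\delta\Theta)+C\int_{\{w<1\}}\omega^n+C\int_X\chi''(w)\,dw\wedge d^cw\wedge\omega^{n-1},
$$
with $C$ independent of $\delta$ and $R$. The first integral tends to $0$ as $R\to\infty$. Since $\int_Xdd^c\psi\wedge\omega^{n-1}=0$, the second one equals
$$
-\int_X\chi'(w)(dd^c\varphi-\delta\Theta)\wedge\omega^{n-1},
$$
which tends to $\delta\int_X\Theta\wedge\omega^{n-1}$. It remains to take $\delta$ small and then $R$ large.
\end{proof}

\begin{proposition}
\label{comparison}
Let $Z\neq X$ be an analytic subset such that, for every neighborhood $V$ of $Z$, every class in $H^2(X,\oc_X)$ has a smooth representative supported in $V$. Then any two smooth representatives $u,v$ of a real Bott--Chern $(1,1)$-class satisfy
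$$
M^0(u)-M^1(u)\leq M^0(v).
$$
\end{proposition}

\begin{proof}
A modification changes neither the Morse integrals nor $H^2(X,\oc_X)$, and the hypothesis passes to the inverse image of $Z$. So we may assume that $Z$ is a divisor. Fix $\epsilon>0$, take $\psi$ from Lemma \ref{weight}, and let $V$ be a neighborhood of $Z$ on which $\psi=0$.

Choose closed real $2$-forms $\beta_1,\ldots,\beta_b$ whose classes form a basis of the integral lattice in $H^2(X,\mathbb{R})$. Each $\beta_j^{0,2}$ is $\db$-closed. Adding to $\beta_j$ a form $d(a+\bar a)$ with $a$ of type $(0,1)$ changes $\beta_j^{0,2}$ by $\db a$. We can therefore arrange that every $\beta_j^{0,2}$ is supported in $V$. By Dirichlet's approximation theorem, there are a sequence of integers $k\to\infty$ and real numbers $t_{j,k}\to0$ such that
$$
ku+\gamma_k,\qquad\text{where }\gamma_k=\sum_jt_{j,k}\beta_j,
$$
has integral class. This form is the first Chern form of a Hermitian line bundle $L_k$ with a unitary connection, and $\gamma_k^{0,2}$ is supported in $V$.

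Fix $\lambda>0$, and consider first the unweighted norm $\|\cdot\|_0$. Let $E_k^0$ be spanned by the eigensections with eigenvalue at most $\lambda k/2$, and let $E_k^1$ be spanned by the eigenforms of type $(0,1)$ with eigenvalue at most $\lambda k$. Put
$$
W_k=\{s\in E_k^0\mid\db_ks\perp E_k^1\},
$$
so that $\dim W_k\geq N_k^0(0,\lambda/2)-N_k^1(0,\lambda)$. For $s\in W_k$ we have
$$
\lambda k\,\|\db_ks\|_0^2\leq\|\db_k^*\db_ks\|_0^2+\|\db_k^2s\|_0^2\leq\frac{\lambda k}{2}\|\db_ks\|_0^2+\|\db_k^2s\|_0^2.
$$
By \eqref{square}, the last term is at most $C\int_V|s|^2$, with $C$ independent of $k$. Since $\psi\geq0$ on $X$ and $\psi=0$ on $V$, we obtain
$$
\|\db_ks\|_\psi^2\leq\|\db_ks\|_0^2\leq\frac{2C}{\lambda k}\int_V|s|^2\leq\frac{2C}{\lambda k}\|s\|_\psi^2.
$$
By the min-max principle, $\dim W_k\leq N_k^0(\psi,\lambda)$ for large $k$. Thus
$$
N_k^0(0,\lambda/2)-N_k^1(0,\lambda)\leq N_k^0(\psi,\lambda).
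$$
Multiply by $n!/k^n$, let $k\to\infty$, and then let $\lambda\to0$. Lemma \ref{spectrum} gives
$$
M^0(u)-M^1(u)\leq M^0(u+dd^c\psi)\leq M^0(v)+\epsilon.
$$
As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Construction of positive currents}

\begin{proposition}
\label{currents}
Let $u$ be a smooth closed real $(1,1)$-form, and suppose that $M^0(u+dd^c\varphi)\geq m>0$ for all smooth real functions $\varphi$. Then for every smooth volume form $\mu>0$ of mass $m$ there is a closed positive current $T\in\{u\}$ with $T_{\rm ac}^n\geq\mu$ almost everywhere.
\end{proposition}

\begin{proof}
For a positive definite $(n-1,n-1)$-form $G=g^{n-1}$, put
$$
\rho(G)=\Big(\frac{\mu}{g^n}\Big)^{1/n}g^n,\qquad P(G)=\int_X\rho(G).
$$
By the inequality of arithmetic and geometric means, $\rho(G)$ is at each point the minimum of $\xi\wedge G$ over the positive $(1,1)$-forms $\xi$ with $\xi^n=\mu$. Hence $\rho$ is concave and homogeneous of degree one in $G$.

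Suppose that $g$ is Gauduchon, and define $c\in\mathbb{R}$ by $\int_Xu\wedge G=cP(G)$. By Section \ref{gauduchon}, there is a smooth form $v=u+dd^c\varphi$ with $v\wedge G=c\rho(G)$. The set $X(v,0)$ is not empty, so $c>0$. On this set the same inequality of means gives $v^n\leq c^n\mu$. Thus $m\leq M^0(v)\leq c^nm$, and $c\geq1$.

It follows that, in the product of $\mathbb{R}$ with the space of smooth real $(n-1,n-1)$-forms, the open convex set and the linear subspace
$$
\{(t,G)\mid G>0,\ t<P(G)\},\qquad\Big\{\Big(\int_Xu\wedge G,\,G\Big)\ \Big|\ dd^cG=0\Big\}
$$
are disjoint. By the Hahn--Banach theorem there are a real $(1,1)$-current $T$ and a number $b$ such that $\int_XT\wedge G-bt$ is positive on the first set and zero on the second. Letting $t\to-\infty$ shows that $b\geq0$, and the existence of a Gauduchon metric excludes $b=0$. We normalize so that $b=1$. Then $T-u$ vanishes on $dd^c$-closed forms, so $T\in\{u\}$. Moreover $\int_XT\wedge G\geq P(G)$ for all $G>0$, and in particular $T$ is positive.

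Replacing $G$ by $fG$, where $f>0$ is any smooth function, we find that $T\wedge G\geq\rho(G)$ as measures. Hence $T_{\rm ac}\wedge G\geq\rho(G)$ almost everywhere. By using a countable dense set of forms $G$, we see that at almost every point this holds for all positive definite $G$ at once. At such a point
$$
\Big(\frac{T_{\rm ac}^n}{\mu}\Big)^{1/n}=\inf_{G>0}\frac{T_{\rm ac}\wedge G}{\rho(G)}\geq1,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $n-1=2$, Theorem \ref{lefschetz}(ii) is exactly the hypothesis of Proposition \ref{comparison}. This proves (i). Assertion (ii) follows from (i) and Proposition \ref{currents}, and it gives $\vol_X(\alpha)\geq m$ when $m>0$. When $m\leq0$ this inequality is trivial.
\end{proof}

\subsection{Currents with logarithmic poles}

We finish with Demailly's mass concentration argument \cite{Dem93}, which needs only a lower bound for the Monge--Amp\`ere measure.

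\begin{proof}[Proof of Corollary \ref{poles}]
Choose coordinates $z$ centered at each $x_j$, defined near pairwise disjoint closed unit balls $\overline{B}_j$, and write $u=dd^cp_j$ there. For $0<\epsilon<1$ put $v_{j,\epsilon}=\tau_j\log(|z|^2+\epsilon^2)$. The measure $(dd^cv_{j,\epsilon})^3$ has total mass $\tau_j^3$ on $\mathbb{C}^3$. Since $\sum\tau_j^3<m$, there is a smooth volume form $\mu_\epsilon>0$ on $X$, of mass $m$, which is at least $(dd^cv_{j,\epsilon})^3$ near each $\overline{B}_j$. Let $T_\epsilon=u+dd^c\varphi_\epsilon$ be the current given by Theorem \ref{main}(ii) for $\mu_\epsilon$, normalized by $\sup_X\varphi_\epsilon=0$.

Fix $j$ and $\epsilon$. The plurisubharmonic function $w=p_j+\varphi_\epsilon$ is bounded above near $\overline{B}_j$ by a constant $C$ independent of $\epsilon$. Let $w_r$ be its standard mollification at scale $r$. The function $\det^{1/3}$ is concave and increasing on semipositive Hermitian matrices. Hence, for every $\kappa>0$ and all sufficiently small $r$,
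$$
\big(dd^c(w_r+\kappa|z|^2)\big)^3>(dd^cv_{j,\epsilon})^3\quad\text{on }\overline{B}_j.
$$
So $w_r+\kappa|z|^2-v_{j,\epsilon}$ has no interior maximum. Since $v_{j,\epsilon}\geq0$ on $\partial B_j$, letting $r\to0$ and then $\kappa\to0$ gives
$$
p_j+\varphi_\epsilon\leq\tau_j\log(|z|^2+\epsilon^2)+C\quad\text{on }B_j.
$$
The normalized $u$-plurisubharmonic functions form a compact subset of $L^1(X)$. Any limit $\varphi$ of the $\varphi_\epsilon$ as $\epsilon\to0$ has the required properties.
\end{proof}

\end{document}
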